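\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\F{\mathbb F}
\newcommand{\der}[2]{#1^{(#2)}}
\newcommand{\lcs}[2]{\gamma_{#2}(#1)}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Small Lie rings and small derived quotients]{Small Lie rings of large derived length and small derived quotients of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 4$ and every field of characteristic~$2$, we construct a nilpotent Lie algebra of derived length $d+1$ and dimension $\frac{11}{8}\cdot 2^d$. We also show that, for odd $p$, Hall's lower bound for the order of $\der Gd/\der G{d+1}$ is not attained in any finite $p$-group when $d=2$ or $d=3$. This settles the first two open cases of a question of Schneider.
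\end{abstract}

\keywords{finite $p$-groups, nilpotent Lie algebras, derived series, derived quotients}
\subjclass[2020]{20D15, 17B30, 17B50}

\maketitle

\section{Introduction}

For a group or a Lie algebra $X$, write $\der X0=X$, $\der X1=X'$, $\der X2=X''$, and so on, for the terms of the derived series. This article is concerned with how small a nilpotent $X$ can be when $\der Xd$ is non-trivial. Our first result is a construction.

\begin{theorem}\label{main}
Let $F$ be a field of characteristic~$2$, and let $d\geq 4$. There is a nilpotent Lie algebra over $F$, graded by the positive integers, with derived length $d+1$ and dimension $11\cdot 2^{d-3}$.
\end{theorem}

The question was first raised for $p$-groups by Burnside. P.~Hall~\cite{Hall} proved that a finite $p$-group $G$ with $\der Gd\neq1$ satisfies $\log_p|G|\geq 2^d+d$. The linear term was raised to $2d-2$ by Mann~\cite{Mann} and, for $p\geq5$, to $3d-6$ by Schneider~\cite{Sch}. In the other direction, Evans-Riley, Newman and Schneider~\cite{ENS} found such groups with $\log_p|G|=2^{d+1}-2$, for $p\geq 5$ and $d\geq3$.

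The picture for Lie algebras, surveyed by Burde~\cite{Burde}, is similar. In characteristic~$0$ the least dimension lies between $2^d+2d-1$ and $2^{d+1}-1$ for $d\geq3$, the lower bound being due to Bokut~\cite{Bokut}. Bokut also showed that characteristic~$2$ is exceptional, by exhibiting a nilpotent algebra of derived length~$4$ and dimension~$12$. Theorem~\ref{main} lowers the leading coefficient in this characteristic to $11/8$; for derived length~$5$ it gives dimension~$22$. In particular, no argument that is valid in all finite nilpotent Lie rings, as Hall's is, can produce a leading coefficient greater than $11/8$.

Hall's bound rests on his lemma that $\log_p|\der Gd/\der G{d+1}|\geq 2^d+1$ whenever $\der G{d+1}\neq1$. Following~\cite{Sch}, we call $\der Gd/\der G{d+1}$ \emph{small} if $\der G{d+1}\neq 1$ and equality holds. Small quotients occur for every $d$ in $2$-groups, and for $d=0,1$ in groups of odd order. Schneider~\cite{Sch,Sch2} left open whether they occur for odd $p$ and $d\geq2$, and singled out the case $d=2$ at the end of~\cite{Sch2}. Our second result answers this for $d=2$ and $d=3$.

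\begin{theorem}\label{small}
Let $p$ be an odd prime and let $G$ be a finite $p$-group. If $\der G3\neq1$, then $|\der G2/\der G3|\geq p^6$. If $\der G4\neq1$, then $|\der G3/\der G4|\geq p^{10}$.
\end{theorem}

The first bound is best possible for all large $p$. Indeed, the nilpotent Lie algebra $L$ of dimension~$14$ in~\cite[Section~3]{Burde} has integer structure constants, $\der L3\neq0$ and $\dim\der L2/\der L3=6$, and we may reduce it modulo $p$ and apply the Lazard correspondence.

These results fall short of determining the asymptotic behaviour of the least order in Burnside's problem. Theorem~\ref{main} yields Lie rings and not groups, and Theorem~\ref{small} leaves Schneider's question open for $d\geq4$.

Section~\ref{tools} collects the facts that we need. In Section~\ref{eleven} we describe an $11$-dimensional algebra that satisfies the Jacobi identity but is not alternating. In Section~\ref{doubling} we double it repeatedly to prove Theorem~\ref{main}; the first doubling already makes the bracket alternating. In Section~\ref{module} we derive, for every $d\geq 2$, equations that a small derived quotient must satisfy, and in Section~\ref{last} we show that they have no solution for $d=2,3$.

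\section{A toolbox}\label{tools}

Let $F$ be a field of characteristic~$2$. By a \emph{quasi-Lie algebra} we mean an $F$-space with a symmetric bilinear bracket that satisfies the Jacobi identity. It is a Lie algebra if and only if $[t,t]=0$ for all $t$. For a symmetric bracket in characteristic~$2$, the Jacobi identity says precisely that every map $\ad t=[t,\,\cdot\,]$ is a derivation.

\begin{lemma}\label{gens}
Suppose that an $F$-algebra $T$ with a symmetric bracket is generated by $x$ and $y$. If $\ad x$ and $\ad y$ are derivations, then $T$ is a quasi-Lie algebra.
\end{lemma}
\begin{proof}
If $\ad s$ and $\ad t$ are derivations, then $\ad[s,t]$ is their commutator, and so it is a derivation too. Hence the elements $t$ for which $\ad t$ is a derivation form a subalgebra.
\end{proof}

For groups we use the Hall--Witt identity in the form
\begin{equation}\label{hw}
[x,y,z^x][z,x,y^z][y,z,x^y]=1.
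\end{equation}
Let $N_0$ be a normal subgroup of a group $G$, and put $N_{i+1}=[N_i,G]$. It is a standard consequence of~\eqref{hw} that $[N_i,\lcs Gj]\leq N_{i+j}$, and that commutation makes $\bigoplus_iN_i/N_{i+1}$ a graded right module for the Lie ring $\bigoplus_j\lcs Gj/\lcs G{j+1}$.

The next result combines Theorem~1.2 and Lemma~3.2 of~\cite{Sch}.

\begin{lemma}[Schneider]\label{uniserial}
Let $p$ be odd, let $d\geq1$, and suppose that $\der Gd/\der G{d+1}$ is small in a finite $p$-group $G$. Put $N_0=\der Gd$ and $N_{i+1}=[N_i,G]$. Then $|N_i/N_{i+1}|=p$ for $0\leq i\leq2^d$, and
$$
N_{2^d+1}=\der G{d+1},\qquad N_1=\der Gd\cap\lcs G{2^d+1}.
$$
\end{lemma}

\section{An algebra of dimension $11$}\label{eleven}

Let $F$ have characteristic~$2$, and let $T_{11}$ be the $F$-space with basis $x$, $y$, $e_2,\ldots,e_{10}$. Define a symmetric bracket whose non-zero values on the basis are $[x,y]=e_2$,
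$$
[e_i,x]=e_{i+1}\quad(i=2,3,5,7,8),\qquad [e_i,y]=e_{i+1}\quad(i=4,6,9),
$$
and $[e_i,e_k]=e_{i+k}$ for $(i,k)$ equal to one of
$$
(2,3),\ (2,4),\ (2,5),\ (2,6),\ (2,8),\ (3,6),\ (3,7),\ (4,5),\ (5,5).
$$
The algebra is graded, with $x$ and $y$ in degree~$1$ and $e_i$ in degree~$i$, and it is generated by $x$ and $y$. The element $e_{10}$ is central, and $[t,t]\in Fe_{10}$ for all $t$. The essential feature is the relation $[e_5,e_5]=e_{10}$.

\begin{lemma}\label{T11}
The algebra $T_{11}$ is a quasi-Lie algebra.
\end{lemma}
\begin{proof}
By Lemma~\ref{gens}, we must check that $D[s,t]=[Ds,t]+[s,Dt]$ for $D\in\{\ad x,\ad y\}$ and all basis elements $s,t$. If $s=t$, then both sides vanish.

Let $\xi,\eta$ be the basis dual to $x,y$. Write $[e_i,u]=Q_i(u)e_{i+1}$ for $u\in\langle x,y\rangle$, and $[e_i,e_k]=c_{i,k}e_{i+k}$. Thus
$$
(Q_2,\ldots,Q_9)=(\xi,\xi,\eta,\xi,\eta,\xi,\xi,\eta).
$$
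If $s\in\{x,y\}$, then the required identity is either trivial or reads
$$
[e_2,t]=[x,[y,t]]+[y,[x,t]].
$$
This is clear for $t\in\{x,y,e_9,e_{10}\}$. For $t=e_k$ with $2\leq k\leq8$, it says that $c_{2,k}=1$ exactly when $Q_k\neq Q_{k+1}$, and both conditions hold just for $k=3,4,5,6,8$.

By the grading, it remains to consider $s=e_i$ and $t=e_k$ with $2\leq i<k$ and $i+k\leq9$. Here the identity is
$$
c_{i,k}Q_{i+k}=c_{i+1,k}Q_i+c_{i,k+1}Q_k,
$$
and the three terms are as follows.
$$
\begin{array}{c|ccccccccc}
i&2&2&2&2&2&3&3&3&4\\
k&3&4&5&6&7&4&5&6&5\\ \hline
c_{i,k}Q_{i+k}&\xi&\eta&\xi&\xi&0&0&0&\eta&\eta\\
c_{i+1,k}Q_i&0&0&0&\xi&\xi&0&\xi&0&\eta\\
c_{i,k+1}Q_k&\xi&\eta&\xi&0&\xi&0&\xi&\eta&0
\end{array}
$$
In each column they sum to zero, as required.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{doubling}

For a quasi-Lie algebra $T$, define
$$
J_0(T)=T'\quad\text{and}\quad J_{i+1}(T)=[\der Ti,J_i(T)].
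$$
By induction, $J_i(T)\subseteq\der Ti$. We say that $T$ has \emph{property $(d)$} if it is finite-dimensional, is graded by the positive integers, and has a non-zero homogeneous central element $z\in J_d(T)$ such that $[t,t]\in Fz$ for all $t\in T$.

The following construction is the Lie analogue of the wreath product with a group of order~$2$, and it is a variant of the inflation of Caranti, Mattarei and Newman~\cite{CMN}. The point here is that the input need not be a Lie algebra.

\begin{lemma}\label{double}
If a quasi-Lie algebra $T$ has property $(d)$, then there is a Lie algebra $T^*$ of dimension $2\dim T$ with property $(d+1)$.
\end{lemma}
\begin{proof}
Let $A=F[\eps]/(\eps^2)$. As $F$ has characteristic~$2$, the map $d/d\eps$ is a derivation of $A$. Form the semidirect sum
$$
\widetilde T=(T\otimes A)\oplus F\partial,
$$
in which $[\partial,t\otimes\eps]=t\otimes1$ and $[\partial,t\otimes1]=[\partial,\partial]=0$. This is a quasi-Lie algebra. We grade it by giving $\partial$ degree~$1$ and, for $t$ of degree $k$, giving $t\otimes\eps$ degree $2k-1$ and $t\otimes1$ degree $2k$.

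Let $z$ be as in property $(d)$. Then $z\otimes1$ is homogeneous and central in $\widetilde T$, and we set $T^*=\widetilde T/F(z\otimes1)$. Clearly $\dim T^*=2\dim T$. The map $u\mapsto[u,u]$ is additive on $\widetilde T$. It vanishes on $F\partial$ and on $T\otimes\eps$, and it sends $T\otimes1$ into $F(z\otimes1)$. Hence $T^*$ is a Lie algebra.

The image $z^*$ of $z\otimes\eps$ is non-zero and homogeneous. It is central in $T^*$, because $[\partial,z\otimes\eps]=z\otimes1$. It remains to show that $z^*\in J_{d+1}(T^*)$.

Since $T\otimes1=[\partial,T\otimes\eps]$, we have $\der Ti\otimes1\subseteq\der{\widetilde T}{i+1}$ for all $i\geq0$. We claim that
$$
J_i(T)\otimes\eps\subseteq J_{i+1}(\widetilde T).
$$
For $i=0$, this holds as $T'\otimes\eps=[T\otimes\eps,T\otimes1]\subseteq[\widetilde T,\widetilde T']$. If it holds for $i$, then
$$
J_{i+1}(T)\otimes\eps=[\der Ti\otimes1,J_i(T)\otimes\eps]\subseteq[\der{\widetilde T}{i+1},J_{i+1}(\widetilde T)]=J_{i+2}(\widetilde T).
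$$
The claim follows, and the case $i=d$ gives $z^*\in J_{d+1}(T^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In $T=T_{11}$ we have
\begin{gather*}
e_2\in J_0(T)=T',\qquad e_3=[x,e_2]\in J_1(T),\\
e_5=[e_2,e_3]\in J_2(T)\subseteq T'',\qquad e_{10}=[e_5,e_5]\in J_3(T).
\end{gather*}
So $T_{11}$ has property $(3)$. Applying Lemma~\ref{double} to it $d-3\geq1$ times, we obtain a Lie algebra $L$ of dimension $11\cdot2^{d-3}$ with property $(d)$. In particular, $\der Ld\neq0$. The degrees that occur in $L$ are positive and at most $10\cdot2^{d-3}<2^{d+1}$. Therefore $L$ is nilpotent and $\der L{d+1}=0$.
\end{proof}

The quotient $T_{11}/\langle e_6,\ldots,e_{10}\rangle$ has dimension~$6$ and property $(2)$. Doubling it once gives a Lie algebra of derived length~$4$ and dimension~$12$, the same parameters as in Bokut's example.

\section{A module associated with a small derived quotient}\label{module}

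In this section and the next, $p$ is odd, $d\geq2$, and $G$ is a finite $p$-group in which $\der Gd/\der G{d+1}$ is small. Passing to a quotient, we assume that $|\der G{d+1}|=p$. Put $m=2^{d-1}$, and let the $N_i$ be as in Lemma~\ref{uniserial}. Then $N_{2m+1}=\der G{d+1}$ and $N_{2m+2}=1$. For $0\leq i\leq 2m+1$, choose a generator $v_i$ of $N_i/N_{i+1}$.

Let $L=\bigoplus_j L_j$, where $L_j=(\lcs Gj/\lcs G{j+1})\otimes\F_p$. The $v_i$ form a basis of a graded right $L$-module. Let $A$ be the image of $\der G{d-1}$ in $L_m$, and let $B$ be the image of $\der G{d-1}\cap\lcs G{m+1}$ in $L_{m+1}$. We define linear forms $P_i$ on $L_1$, $\rho_i$ on $A$, and $\sigma_i$ on $B$ by
$$
v_ix=P_i(x)v_{i+1},\qquad v_ia=\rho_i(a)v_{i+m},\qquad v_ib=\sigma_i(b)v_{i+m+1}.
$$
The forms $P_0,\ldots,P_{2m}$ are non-zero. By changing the $v_i$, we may rescale each of them independently. We have $[A,L_1]\subseteq B$, and
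\begin{equation}\label{step}
\sigma_i([a,x])=\rho_i(a)P_{i+m}(x)-\rho_{i+1}(a)P_i(x).
\end{equation}
For linear forms $\varphi,\psi$, we write $\varphi\wedge\psi=\varphi\otimes\psi-\psi\otimes\varphi$ and $\varphi\circ\psi=\varphi\otimes\psi+\psi\otimes\varphi$.

\begin{lemma}\label{jacobi}
We have $\rho_1\wedge\rho_{m+1}\neq0$, $\rho_0\wedge\rho_m=0$, and
\begin{equation}\label{key}
(\rho_1\wedge\rho_0)\otimes\sigma_m=2(\rho_1\wedge\rho_{m+1})\otimes\sigma_0.
\end{equation}
\end{lemma}
\begin{proof}
Let $g_0\in N_0$ and $g_1\in N_1$ represent $v_0$ and $v_1$. As $N_0\leq\lcs G{2m}$, the subgroup $N_2$ is central in $N_0=\langle g_0,g_1,N_2\rangle$. Since $N_0$ is not abelian, $[g_0,g_1]$ represents $\kappa v_{2m+1}$ for some $\kappa\neq0$.

Take $r,r'\in\der G{d-1}$ and $s\in\der G{d-1}\cap\lcs G{m+1}$, with images $a,a'\in A$ and $b\in B$. Then $[r,r']\in N_0$ and, by Lemma~\ref{uniserial}, $[r,s]\in N_1$. Let these commutators represent $\alpha(r,r')v_0$ and $\beta(r,s)v_1$. We compute $[g_1,[r,r']]$ and $[g_0,[r,s]]$ first inside $N_0$, and then in the $L$-module as $v_1[a,a']$ and $v_0[a,b]$. This gives
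\begin{align*}
-\kappa\,\alpha(r,r')&=(\rho_1\wedge\rho_{m+1})(a,a'),\\
\kappa\,\beta(r,s)&=\rho_0(a)\sigma_m(b)-\rho_{m+1}(a)\sigma_0(b).
\end{align*}
The commutators $[r,r']$ generate $N_0$, and so $\rho_1\wedge\rho_{m+1}\neq0$. Also $[g_0,[r,r']]\in N_{2m+1}$, whence $v_0[a,a']=0$. This says that $\rho_0\wedge\rho_m=0$.

Finally, apply~\eqref{hw} to $r,r',s$. All three factors lie in $N_{m+1}$, and reducing modulo $N_{m+2}$ yields
$$
\alpha(r,r')\sigma_0(b)-\beta(r,s)\rho_1(a')+\beta(r',s)\rho_1(a)=0.
$$
Substituting the formulas for $\alpha$ and $\beta$, we obtain~\eqref{key}.
\end{proof}

\begin{proposition}\label{cases}
The forms $P_0$ and $P_m$ are proportional. If we rescale so that $P_m=P_0$, then one of the following holds:
\begin{enumerate}
\item[(i)] $\sigma_0=0$ and $\rho_0=\rho_1\neq0$;
\item[(ii)] $\rho_0$ and $\rho_1$ are linearly independent and, for some $\mu\neq0$,
\begin{equation}\label{system}
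\sigma_m=2\mu\sigma_0\quad\text{and}\quad\rho_m\otimes P_{2m}=3\mu\,\rho_0\otimes P_m.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{jacobi}, $\rho_1\neq0$. If $\sigma_0=0$, then~\eqref{step} gives $\rho_0\otimes P_m=\rho_1\otimes P_0$. So $P_0$ and $P_m$ are proportional, and (i) holds.

Suppose that $\sigma_0\neq0$. As $p$ is odd, the right side of~\eqref{key} is non-zero. Thus $\rho_0$ and $\rho_1$ are independent, $\rho_{m+1}=\mu\rho_0+\nu\rho_1$ with $\mu\neq0$, and $\sigma_m=2\mu\sigma_0$. Further, $\rho_m=\lambda\rho_0$ for some $\lambda$. Now~\eqref{step} gives
$$
\lambda\rho_0\otimes P_{2m}-(\mu\rho_0+\nu\rho_1)\otimes P_m=2\mu(\rho_0\otimes P_m-\rho_1\otimes P_0).
$$
Comparing the coefficients of $\rho_1$ and of $\rho_0$, we find that $\nu P_m=2\mu P_0$ and $\lambda P_{2m}=3\mu P_m$. The assertions follow.
\end{proof}

\section{The proof of Theorem~\ref{small}}\label{last}

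By Hall's lemma, it suffices to derive a contradiction from the assumptions of Section~\ref{module} when $d=2$ or $d=3$. Let $W$ be the dual space of $L_1$, and put
$$
Q=P_0=P_m\qquad\text{and}\qquad\tau_i=P_i\wedge P_{i+1}\in\Lambda^2W.
$$
Then $v_i[x,x']=\tau_i(x,x')v_{i+2}$ for $x,x'\in L_1$, so $\tau_i$ may be viewed as a linear form on $L_2$.

If $d=2$, then $A=L_2$ and $\rho_i=\tau_i$. As $P_2=P_0$, we have $\rho_1=-\rho_0$. For odd $p$, this is incompatible with both cases of Proposition~\ref{cases}.

From now on, let $d=3$, so that $m=4$. Then $A=[L_2,L_2]$, and we may identify $\rho_i$ with $\tau_i\wedge\tau_{i+2}$. Since $\rho_0$, $\rho_1$ and $\rho_5$ are non-zero, so are $\tau_0,\tau_1,\tau_2,\tau_3,\tau_5$ and $\tau_7$. For $u,u'\in L_2$ and $x\in L_1$, the element $[u,[u',x]]$ lies in $B$. Let $S_i(u,u',x)$ be the value of $\sigma_i$ on it. Setting $\theta_i=\tau_i\otimes P_{i+2}-\tau_{i+1}\otimes P_i$, we have
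\begin{equation}\label{S}
\begin{split}
S_i&=\tau_i\otimes\theta_{i+2}-\tau_{i+3}\otimes\theta_i\\
&=\tau_i\otimes\tau_{i+2}\otimes P_{i+4}+\tau_{i+3}\otimes\tau_{i+1}\otimes P_i-(\tau_i\circ\tau_{i+3})\otimes P_{i+2}.
\end{split}
\end{equation}
Let $\overline W=W/\langle Q\rangle$ and $U=Q\wedge W$. We identify $U$ with $\overline W$, and $\Lambda^2W/U$ with $\Lambda^2\overline W$, and we use bars for images in these quotients. Note that $\tau_0,\tau_3,\tau_4\in U$, and that $\overline P_1$ and $\overline P_3$ are non-zero.

\medskip
\noindent\emph{Step 1: case~(ii) of Proposition~\ref{cases} holds.}
Suppose that $\overline P_2=0$, and rescale so that $P_2=Q$. Then $\tau_1=-\tau_0$ and $\tau_3=-\tau_2$. Hence $\rho_1=\rho_0$, while $S_0=2(\tau_0\circ\tau_2)\otimes Q\neq0$. This fits neither case of the proposition. Thus $\overline P_2\neq0$. By~\eqref{S}, the tensor $S_0$ is then non-zero, even after its last factor is reduced modulo $Q$. So case~(ii) holds, and
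\begin{equation}\label{system3}
S_4=2\mu S_0,\qquad\rho_4\otimes P_8=3\mu\,\rho_0\otimes Q.
\end{equation}
Rescaling any of the $P_i$ with $i\neq0,4$ affects these equations only by changing the non-zero scalar $\mu$. Observe also that $\overline P_1,\overline P_2,\overline P_3$ are not all proportional, for otherwise $P_0,\ldots,P_3$ would span a plane and $\rho_0$ would vanish.

\medskip
\noindent\emph{Step 2: we may assume that $P_8=Q$.}
Suppose that $\overline P_8\neq0$. By~\eqref{system3}, $p=3$ and $\rho_4=0$. We have $\theta_4\neq0$. Indeed, $\theta_4=0$ would force $P_6=cQ$ with $c\neq0$, and then $\theta_4=-2\tau_5\otimes Q\neq0$.

We now reduce the three factors in the equation $S_4=2\mu S_0$, one at a time. Reducing the first factor modulo $U$ gives $\overline\tau_7\otimes\theta_4=0$, so $\tau_7\in U$. Reducing the last factor modulo $Q$ shows that $\tau_4\neq0$. As $\rho_4=0$, it follows that $\tau_6$ is a multiple of $\tau_4=Q\wedge P_5$. Reducing the middle factor modulo $U$ therefore gives
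$$
\tau_7\otimes(\overline P_5\wedge\overline P_6)=2\mu\bigl(\overline P_1\otimes(\overline P_2\wedge\overline P_3)+\overline P_3\otimes(\overline P_2\wedge\overline P_1)\bigr).
$$
The right side is non-zero, because $p$ is odd and the non-zero vectors $\overline P_1,\overline P_2,\overline P_3$ are not all proportional. So $P_6\notin\langle Q,P_5\rangle$, which forces $\tau_6=0$.

Hence $P_7$ is proportional to $P_6$, and $\overline P_7\neq0$. As $\tau_7=P_7\wedge P_8$ is a non-zero element of $U$, it equals $P_7\wedge cQ$ for some $c\neq0$. Since $\tau_6=0$, replacing $P_8$ by $cQ$ changes neither $\rho_4$ nor the expression~\eqref{S} for $S_4$. The rest of the proof uses only the stated relations between the forms $P_i$, so we may make this replacement and rescale.

\medskip
\noindent\emph{Step 3: the contradiction.}
With $P_8=Q$, reducing the last factor of $S_4=2\mu S_0$ modulo $Q$ gives
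$$
(\overline P_5\circ\overline P_7)\otimes\overline P_6=2\mu(\overline P_1\circ\overline P_3)\otimes\overline P_2.
$$
By unique factorisation in the symmetric algebra of $\overline W$, we may rescale so that $\overline P_6=\overline P_2$ and $(\overline P_5,\overline P_7)$ is either $(\overline P_1,\overline P_3)$ or $(\overline P_3,\overline P_1)$. Then $2\mu=1$, and~\eqref{system3} becomes
\begin{equation}\label{final}
S_4=S_0,\qquad 2\rho_4=3\rho_0.
\end{equation}

Suppose first that $\overline P_1$ and $\overline P_3$ are proportional. We may arrange that they are equal. Then $\tau_4=\tau_0$ and $\overline\tau_6=\overline\tau_2\neq0$. By~\eqref{final}, $\tau_0\wedge(2\tau_6-3\tau_2)=0$, so that $2\tau_6-3\tau_2\in\langle\tau_0\rangle\subseteq U$. This gives $\overline\tau_2=0$, a contradiction.

So $\overline P_1$ and $\overline P_3$ are independent. Interchanging $P_5$ and $P_7$ leaves the expression for $S_4$ unchanged. Hence, in solving $S_4=S_0$, we may suppose that
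$$
P_5=P_1+aQ,\qquad P_6=P_2+hQ,\qquad P_7=P_3+bQ.
$$
Now $\tau_4=\tau_0$ and $\tau_7=\tau_3$ are independent, and so~\eqref{S} gives $\theta_4=\theta_0$ and $\theta_6=\theta_2$. On expansion, these equations read
$$
2h\overline P_1=a\overline P_2\qquad\text{and}\qquad2h\overline P_3=b\overline P_2.
$$
They imply that $h=a=b=0$. Thus $(P_5,P_6,P_7)$ is either $(P_1,P_2,P_3)$ or $(P_3,P_2,P_1)$, and accordingly $\rho_4=\rho_0$ or $\rho_4=-\rho_1$. As $\rho_0$ and $\rho_1$ are independent, both possibilities contradict~\eqref{final}. This completes the proof of Theorem~\ref{small}.

\end{document}
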